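\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S_p}
\newcommand{\map}{\operatorname{map}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\cov}[1]{\langle #1\rangle}

\title{Homotopy colimits and spaces of finite chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space has finite height if its homotopy groups with coefficients in some finite $p$-torsion complex vanish in high degrees. Postnikov stages and $K(n)$-local spaces are examples. We show that a nilpotent $p$-local space of finite height can be built from a space $B$ as soon as its homology and its periodic homotopy spectra can, and that this is also necessary when $B$ is a suspension. It follows that the Sullivan conjecture holds for all simply connected spaces of finite height, and that Eilenberg--Mac Lane spaces generate their chromatic filtration. We also show that the chromatic sections of $X$ are $X$-cellular if $X$ is a suspension, an $H$-space, or a nilpotent space with non-zero mod $p$ $K$-theory, and that this fails for general simply connected spaces.
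\end{abstract}

\maketitle

\section{Introduction}

The unstable chromatic tower of a space $X$ is obtained by nullifying finite complexes $A$ of increasing type, just as the Postnikov tower is obtained by nullifying spheres. Its stages $P_AX$, which we call the chromatic sections of $X$, are usually studied for the sake of their periodic homotopy groups \cite{Bo94,Bo01}.

Here we ask from which spaces they can be built by homotopy colimits and extensions. For Postnikov stages this is understood. Bousfield determined the nullifications of nilpotent Postnikov stages \cite{Bo97}, and Chach\'olski, Dror Farjoun, Flores and Scherer proved that a nilpotent space builds its own Postnikov sections \cite{CDFS}. From the chromatic point of view these are results about height zero, and our aim is to treat all finite heights.

Fix a prime $p$. A space $W$ has \emph{finite height} if $\pi_i\map_*(A,W)=0$ for large $i$, for some finite complex $A$ with non-zero $p$-torsion reduced homology. All chromatic sections have finite height, and so do all spaces which are local for $K(n)$, $T(n)$ or $E(n)$. We begin with two consequences of our work. The first is the Sullivan conjecture for such spaces.

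\medskip
\noindent
\ref{thm sullivan}.~{\bf Theorem.}
\emph{Let $W$ be a connected space of finite height and $Y$ the $p$-completion of a nilpotent finite dimensional complex. Then $\map(K(\pi_1W,1),Y)\to\map(W,Y)$ is a weak equivalence.}
\medskip

Miller's theorem \cite{Mi} was extended to Postnikov stages by Zabrodsky \cite{Za}, and to infinite loop spaces by McGibbon \cite{McG} and Levy \cite{Levy}. In the statement above $W$ may have infinitely many homotopy groups and need not have a multiplication. The reason it holds is that the $p$-torsion part of a simply connected $W$ is built from $B\Z/p$. The other Eilenberg--Mac Lane spaces account for the remaining steps of the chromatic filtration.

\medskip
\noindent
\ref{thm em}.~{\bf Theorem.}
\emph{Let $m\geq 1$. A simply connected $p$-torsion space of finite height is $\Sigma K(\Z/p,m)$-acyclic if and only if it is $m$-connected and its $v_n$-periodic homotopy groups vanish for $1\le n<m$.}
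\medskip

We use the language of cellular inequalities \cite{Ch,DF}. Thus $X\gg B$ means that $X$ is built from $B$ by pointed homotopy colimits, and $X>B$ (``$X$ is $B$-acyclic'') means that extensions by fibrations are allowed as well. Acyclicity is not a stable notion in general. For instance, $B\Z/p$ builds the mod $p$ Moore spaces stably \cite{Levy}, although it has no essential maps to them. Bousfield described acyclicity among finite $p$-torsion suspensions \cite{Bo94} and for infinite loop spaces \cite[Proposition 3.1]{Bo96}.

Our main result reduces acyclicity to stable homotopy theory for spaces of finite height, with no finiteness assumption on $B$. Write $\Z W$ for the product of the spaces $K(\widetilde H_iW,i)$ and $\Phi_nW$ for the spectrum of $v_n$-periodic homotopy groups of $W$.

\medskip
\noindent
\ref{thm main}.~{\bf Theorem.}
\emph{Let $B$ be a connected $p$-local space and $W$ a nilpotent $p$-local space of finite height. Then $W>B$ provided that:
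\begin{itemize}
\item[(a)] $\Z W>B$;
\item[(b)] for all $n\geq1$, every $T(n)$-local cohomology theory which vanishes on $B$ vanishes on $\Phi_nW$.
\end{itemize}
These conditions are also necessary if $B$ is a suspension or $W$ is an $H$-space.}
\medskip

Condition (b) is often automatic. By Proposition~\ref{prop K1} this is so whenever the reduced mod $p$ $K$-theory of $B$ is non-zero. For example, every simply connected $p$-local space of finite height is built from $K(\Z_{(p)},2)$. The same methods give a chromatic version of the main theorem of \cite{CDFS}.

\medskip
\noindent
\ref{thm sections}.~{\bf Theorem.}
\emph{Let $X$ be a nilpotent $p$-local space with $\widetilde H_c(X;\F_p)\neq0$ and $A$ a $(c-1)$-connected finite $p$-torsion suspension. If $X$ is a suspension, or an $H$-space, or if $\widetilde{K(1)}_*X\ne0$, then $P_AX\gg X$.}
\medskip

For Postnikov sections, nilpotence alone suffices, and cellular covers of nilpotent Postnikov stages are Postnikov stages \cite[Corollary 7.2]{CDFS}. Both statements fail from height one on.

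\medskip
\noindent
\ref{thm counter}.~{\bf Theorem.}
\emph{There is a simply connected $p$-torsion space of height one with a simply connected $p$-torsion cellular cover $X$ of infinite height. The reduced stable cohomotopy of $X$ is zero, while that of $P_AX$ is non-zero for every $2$-connected finite $p$-torsion complex $A$ of type at least $2$.}
\medskip

The positive results are proved by working modulo Postnikov stages. This method is Bousfield's, and it rests on the theorem of Bousfield, Dror Farjoun and Smith that nullification at a suspension nearly preserves fibrations \cite{Bo94,DFS}. It has been used to compare periodic homotopy with periodic homology in \cite{Bo01} and recently in \cite{BHS}. We use it for a descending induction on the height. The top layer of a space of finite height is stable, so it is removed whenever it is stably acyclic. What remains at the end is handled by \cite{CDFS}.

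The counterexample has a different source. By chromatic Smith theory, a space of finite height cannot distinguish certain maps out of the classifying space of a large elementary abelian $p$-group. By the Segal conjecture, stable cohomotopy can.

\section{Notation and set-up}

Spaces are pointed, except in the parts of Section~\ref{sec counter} which involve Borel constructions. We write $X\gg B$ if $X$ lies in the smallest class which contains $B$ and is closed under weak equivalences and pointed homotopy colimits. We write $X>B$ if $X$ lies in the smallest such class $\overline{\mathcal C(B)}$ which is also closed under extensions by fibrations. Both relations are transitive and pass to retracts of $X$.

A space $Y$ is {\bf $B$-null} if $\map_*(B,Y)\simeq *$. The $B$-nullification is denoted by $X\to P_BX$, its homotopy fiber by $\overline P_BX$, and the $B$-cellular cover by $\cell_BX\to X$. For an integer $c$, we write $P_cX$ for the Postnikov section and $X\cov c$ for the $c$-connected cover of the base point component. A {\bf GEM} is a product of abelian Eilenberg--Mac Lane spaces, and $QX=\Omega^\infty\Sigma^\infty X$.

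A connected space is called {\bf $p$-local}, or {\bf $p$-torsion}, if its reduced integral homology is. For nilpotent spaces this is equivalent to the same condition on homotopy groups. A {\bf suspension} means the suspension of a connected space. \emph{Throughout, $B$ denotes a connected $p$-local space.}

The following facts are standard, see \cite{Ch}, \cite{DF} and \cite[Sections 3 and 4]{CDFS}.

\begin{prop}\label{prop basic}
Let $X$ and $Y$ be connected.
\begin{enumerate}
\item $X>B$ if and only if $P_BX\simeq*$. In that case $\map_*(X,N)\simeq *$ for every $B$-null space $N$, and $X$ is acyclic for every homology or cohomology theory for which $B$ is. We always have $\overline P_BX>B$.
\item $E\wedge X>X$ for any space $E$. If $X>B$, then $\Sigma X>\Sigma B$. Moreover $X>\Sigma B$ if and only if $\Omega X>B$.
\item For $f\colon X\to Y$ we have $\Cof(f)>\Sigma\Fib(f)$. If $\Fib(f)>B$, then $P_Bf$ is a weak equivalence.
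\item Let $X\to Y\to Z$ be a cofibration sequence. If $X>B$ and $Z>B$, then $Y>B$. If $Z>\Sigma X$, then $Y\gg X$.
\item $\Z X\gg X$ and $QX\gg X$.
\item There is a fibration sequence $\cell_BX\to X\to U$ in which $U$ is $\Sigma B$-null. The functors $\cell_B$ and $P_B$ preserve finite products.
\end{enumerate}
\end{prop}

We will also use two deeper theorems.

\begin{thm}[{\cite[Theorem 6.4 and Corollary 6.6]{CDFS}}]\label{thm cdfs}
If $X$ is nilpotent, then $P_cX\gg X$ for all $c$, and $K(\pi_iX,i)>\Z X$ for all $i\geq 1$.
\end{thm}

\begin{thm}[{\cite{Bo94}, \cite{DFS}, \cite[Chapter 4]{DF}}]\label{thm gem}
If $X>\Sigma B$, then $P_{\Sigma^2B}X$ is a GEM.
\end{thm}

\begin{lemma}\label{lem em}
Let $c\geq1$.
\begin{enumerate}
\item If $\widetilde H_c(B;\F_p)\ne0$, then every $(c-1)$-connected $p$-torsion space which is a GEM or a nilpotent Postnikov stage is $B$-acyclic.
\item If $\widetilde H_c(B;\Q)\neq0$, then every $(c+1)$-connected rational space is $B$-acyclic.
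\end{enumerate}
\end{lemma}

\begin{proof}
The fibration sequence $\Z B\xrightarrow{p}\Z B\to\F_pB$ shows that $\F_pB>B$. In case (1) the space $K(\Z/p,c)$ is a retract of $\F_pB$. From it we obtain $K(G,i)$, for $i\geq c$ and any abelian $p$-torsion group $G$, by delooping, extensions and filtered colimits. Further extensions and filtered colimits give (1). In case (2) the rational sphere $S^{c+2}_\Q$ is a wedge summand of $S^2_\Q\wedge B$, and it builds all $(c+1)$-connected rational spaces.
\end{proof}

\section{Basic virtual inequalities}

In this section we introduce a version of acyclicity which ignores low homotopy groups. Its advantage is that it is preserved by taking mapping spaces out of finite complexes. We call a map a {\bf virtual equivalence} if it induces an isomorphism on $\pi_i$ for all large $i$.

\begin{Def}
We write $X\succ B$ if, for every $k\geq0$, we have $X\cov c>\Sigma^kB$ for all sufficiently large $c$.
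\end{Def}

This relation is invariant under virtual equivalences and passes to retracts of $X$. It does not change when $B$ is replaced by $\Sigma B$.

\begin{lemma}\label{lem covers}
If $X>\Sigma B$, then $X\cov c>B$ for all $c\geq0$.
\end{lemma}

\begin{proof}
The space $X$ is simply connected, so $P_cX>\Sigma B$ by Theorem~\ref{thm cdfs}. Hence $\Omega P_cX>B$. Now use the fibration sequence $\Omega P_cX\to X\cov c\to X$.
\end{proof}

The next statement is a form of Bousfield's comparison of the nullifications at successive suspensions \cite[Section 7]{Bo94}.

\begin{prop}\label{prop virtual}
If $X>\Sigma B$, then $X\succ B$.
\end{prop}

\begin{proof}
We first show that $Y=P_{\Sigma^2B}X$ is a Postnikov stage. It is a GEM by Theorem~\ref{thm gem}, and it is $B$-acyclic by Proposition~\ref{prop basic}.(3). Let $G=\pi_iY$. The retract $K(G,i)$ of $Y$ is $\Sigma^2B$-null and $B$-acyclic. In particular $G$ is $p$-local, it is torsion if $B$ is $\Q$-acyclic, and it is rational if $B$ is $\F_p$-acyclic.

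Consider $K(G,i)\to K(G\otimes\Q,i)$. Its fiber is an $(i-2)$-connected $p$-torsion Postnikov stage, which is contractible if $B$ is $\F_p$-acyclic. Its base is contractible if $B$ is $\Q$-acyclic. By Lemma~\ref{lem em}, fiber and base are therefore $\Sigma^2B$-acyclic for large $i$. Then $K(G,i)$ is both $\Sigma^2B$-acyclic and $\Sigma^2B$-null, so $G=0$.

It follows that $\overline P_{\Sigma^2B}X\to X$ is a virtual equivalence. Repeating the argument, we find for each $k$ a virtual equivalence $X_k\to X$ with $X_k>\Sigma^{k+1}B$. For large $c$, Lemma~\ref{lem covers} gives $X\cov c\simeq X_k\cov c>\Sigma^kB$.
\end{proof}

\begin{lemma}\label{lem maps}
Let $X\succ B$, let $V$ be a finite complex, and let $k\geq0$. Then $\map_*(V,X\cov c)>\Sigma^kB$ for large $c$. Consequently $\map_*(V,X)\succ B$.
\end{lemma}

\begin{proof}
Let $d=\dim V$ and take $c$ so large that $X\cov c>\Sigma^{k+d}B$. Then $\Omega^i(X\cov c)>\Sigma^kB$ for $0\le i\le d$. The mapping space is obtained from these loop spaces by finitely many extensions, one for each cell of $V$. This proves the first statement. The second follows from Lemma~\ref{lem covers}, since $\map_*(V,X\cov c)\to\map_*(V,X)$ is a virtual equivalence.
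\end{proof}

\begin{lemma}\label{lem null}
If $N\succ B$ and $N$ is $\Sigma^kB$-null for some $k$, then $\pi_iN=0$ for large $i$.
\end{lemma}

\begin{proof}
For large $c$ the map $N\cov c\to N$ is null-homotopic.
\end{proof}

\begin{cor}\label{cor tame}
Let $X>B$. If $B$ is a suspension, or if $X$ is a suspension or an $H$-space, then $X\succ B$.
\end{cor}

\begin{proof}
The first case is Proposition~\ref{prop virtual}. In the other cases $X$ is connected and $p$-local, and it suffices to show $X\succ X$, because $\Sigma^kX>\Sigma^kB$. For a suspension this is the first case. An $H$-space $X$ is a retract of $\Omega\Sigma X$, and $\Omega\Sigma X\succ X$ by Proposition~\ref{prop virtual} and Lemma~\ref{lem maps}.
\end{proof}

\section{Spaces of finite height and telescopic functors}

By a {\bf finite $p$-torsion complex} we mean a connected finite complex $A$ whose reduced homology is $p$-torsion and non-zero. Its {\bf type} is the least $n$ with $\widetilde{K(n)}_*A\ne0$.

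\begin{Def}
A space $W$ has {\bf height $\le n$} if, for every finite $p$-torsion complex $A$ of type $>n$, we have $\pi_i\map_*(A,W)=0$ for large $i$. It has {\bf finite height} if this holds for some $n\geq0$.
\end{Def}

It suffices to check this for one complex of type $n+1$. Indeed the condition depends only on the stable type of $A$, and by the Freudenthal theorem it defines a thick subcategory of finite spectra, so the thick subcategory theorem \cite{HS} applies.

\begin{example}
A space has height $0$ exactly when its homotopy groups are uniquely $p$-divisible in high degrees. If $A$ has type $n+1$, then $P_AX$ has height $\le n$. So does every $E$-local space, if $\widetilde E_*A=0$. If two terms of a fibration sequence have height $\le n$, so does the third.
\end{example}

For each $n\geq1$ choose a finite $p$-torsion complex $V_n$ of type $n$ with a $v_n$-self map $v\colon\Sigma^dV_n\to V_n$, where $d>0$ \cite{HS}. The map $v^*\colon\map_*(V_n,X)\to\Omega^d\map_*(V_n,X)$ defines a spectrum
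\[
\Phi_nX=\hocolim_j\,\Sigma^{-jd}\Sigma^\infty\map_*(V_n,X).
\]
Its homotopy groups are the $v_n$-periodic homotopy groups $v^{-1}\pi_*(X;V_n)$. This spectrum is $d$-periodic and $T(n)$-local. The functor $\Phi_n$ preserves fibration sequences and inverts virtual equivalences, see \cite{Bo01} and \cite[Sections 3 and 4]{Ku08}.

\begin{lemma}\label{lem top}
If $X$ has height $\le n$, where $n\geq 1$, then $\map_*(V_n,X)\to\Omega^\infty\Phi_nX$ is a virtual equivalence. Hence $X$ has height $\le n-1$ if and only if $\Phi_nX\simeq*$.
\end{lemma}

\begin{proof}
The cofiber of $v$ has type $n+1$, so $v^*$ is a virtual equivalence.
\end{proof}

\begin{Def}
A $T(n)$-local spectrum $M$ is {\bf stably $B$-acyclic} if $E^*M=0$ for every $T(n)$-local spectrum $E$ with $\widetilde E^*B=0$. Equivalently, $M$ lies in the localizing subcategory of $T(n)$-local spectra generated by $L_{T(n)}\Sigma^\infty B$.
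\end{Def}

\begin{lemma}\label{lem phi}
If $X\succ B$, then $\Phi_nX$ is stably $B$-acyclic for all $n\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem maps}, the space $\map_*(V_n,X\cov c)$ is $B$-acyclic for large $c$. The spectrum $\Phi_nX\simeq\Phi_n(X\cov c)$ is a telescope of desuspensions of its suspension spectrum.
\end{proof}

We come to the descending induction announced in the introduction.

\begin{prop}\label{prop descent}
Let $F\to W\to U$ be a fibration sequence in which $F\succ B$, the space $W$ has height $\le N$, and $U$ is $\Sigma^kB$-null for some $k$.
\begin{enumerate}
\item The spaces $F$ and $U$ have height $\le N$.
\item Let $h\geq0$. If $\Phi_nW$ is stably $B$-acyclic for all $n>h$, then $U$ has height $\le h$.
\end{enumerate}
\end{prop}

\begin{proof}
(1):\quad Let $A$ have type $>N$. Then $\Omega\map_*(A,U)\to\map_*(A,F)$ is a virtual equivalence, so $\Omega\map_*(A,U)\succ B$ by Lemma~\ref{lem maps}. This space is $\Sigma^kB$-null. By Lemma~\ref{lem null} its homotopy groups vanish in high degrees.

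\medskip\noindent
(2):\quad Suppose that $U$ has height $\le n$, where $n>h$, and put $E=\Phi_nU$. By Lemma~\ref{lem top}, the fiber of $\map_*(V_n,U)\to\Omega^\infty E$ has no homotopy in high degrees. The same is then true after applying $\map_*(B,-)$. Since $\map_*(V_n,U)$ is $\Sigma^kB$-null, we get $\pi_i\map_*(B,\Omega^\infty E)=0$ for large $i$. As $E$ is periodic, $\widetilde E^*B=0$.

On the other hand $E$ is the cofiber of $\Phi_nF\to\Phi_nW$, so it is stably $B$-acyclic by Lemma~\ref{lem phi} and the assumption. Therefore $E^*E=0$ and $E\simeq*$. By Lemma~\ref{lem top}, $U$ has height $\le n-1$. We conclude by induction.
\end{proof}

\begin{prop}\label{prop criterion}
Let $W$ be a space of finite height whose higher homotopy groups are $p$-local. If $B$ is $\Q$-acyclic, assume that these groups are torsion. Then $W\succ B$ if and only if $\Phi_nW$ is stably $B$-acyclic for all $n\geq1$.
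\end{prop}

\begin{proof}
One implication is Lemma~\ref{lem phi}. For the other we may assume $W$ simply connected. Fix $k$ and consider the fibration sequence $F\to W\to U$ with $U=P_{\Sigma^{k+1}B}W$. Then $F>\Sigma^{k+1}B$, so $F\succ B$ by Proposition~\ref{prop virtual}. By Proposition~\ref{prop descent}, $U$ has height $0$.

The homotopy groups of $U$ are $p$-local, so $U\cov c$ is rational for large $c$. If $B$ is $\Q$-acyclic, then the homotopy groups of $F$, $W$ and $U$ are torsion, and $U\cov c$ is contractible for large $c$. Otherwise Lemma~\ref{lem em}.(2) applies. In both cases $U\cov c>\Sigma^{k+1}B$ for some $c$.

The homotopy pull-back $W'$ of $W\to U\leftarrow U\cov c$ is an extension of $U\cov c$ by $F$, so $W'>\Sigma^{k+1}B$. Since $W'\to W$ is a virtual equivalence, Lemma~\ref{lem covers} shows that all sufficiently high covers of $W$ are $\Sigma^kB$-acyclic.
\end{proof}

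\section{Spaces which generate a chromatic layer}\label{sec generate}

We say that $B$ {\bf generates height $n$} if every $T(n)$-local spectrum is stably $B$-acyclic. In this section we exhibit two families of such spaces.

The stably $B$-acyclic spectra form a tensor ideal in the $T(n)$-local category. Localizing the unit away from this ideal gives a $T(n)$-local $E_\infty$-ring $R$ with $\widetilde R^*B=0$, and $B$ generates height $n$ exactly when $R\simeq*$. By the nilpotence theorem, a $K(n)$-acyclic ring spectrum is $T(n)$-acyclic \cite[Lemma 2.3]{LMMT}. So it suffices to prove that $K(n)_*R=0$. The multiplication on a localized sphere is used in a similar way in \cite{Levy}.

\begin{prop}\label{prop emgen}
Let $m,n\geq1$. The space $K(\Z/p,m)$ generates height $n$ if $n\geq m$, and it is $T(n)$-acyclic if $n<m$.
\end{prop}

\begin{proof}
Let $M=L_{T(n)}\Sigma^\infty K(\Z/p,m)$. By \cite{CSY}, $M$ is dualizable, and it is trivial if $n<m$. If $n\geq m$, then $K(n)_*M\neq0$ by \cite{RW}, and the same holds for the dual $M^\vee$. The $T(n)$-local smash product of $R$ and $M^\vee$ is the function spectrum $F(M,R)$, which is trivial. The K\"unneth formula gives $K(n)_*R=0$.
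\end{proof}

For the second family we need a particular space of height one, which will be used again in Section~\ref{sec counter}. Let $C=\Z/p$. Choose a prime $q\equiv1\pmod p$ and a faithful character $\tau\colon C\to\F_q^\times$. By Quillen \cite{Qu}, the base point component of $\Omega^\infty K(\F_q)$ is the fiber of $\psi^q-1\colon BU\to BU$, and its homotopy groups are finite.

Let $J$ be the $p$-primary factor of its universal cover. It is a simply connected $p$-torsion infinite loop space. It is $A$-null for every simply connected finite $p$-torsion complex $A$ of type $\geq2$, because such a complex has no reduced $K$-theory. So $J$ has height $\le1$. The virtual representation $\omega=\tau+\tau^{-1}-2$ has rank zero and trivial determinant, and it defines a map
\[
\iota\colon BC\to J.
\]

Let $\Sp$ be the $p$-complete sphere spectrum. Passing from an $\F_q$-vector space to its underlying set turns direct sums into products, and $q$ is a unit in $\Z_p$. Group completion therefore gives the classical exponential map (see \cite[Chapter VIII]{May})
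\[
e\colon\Omega^\infty K(\F_q)\to GL_1\Sp\subset\Omega^\infty\Sp .
\]
It sends a representation of a finite group $\Gamma$ to the class in $\Sp^0(B\Gamma)$ of its underlying $\Gamma$-set, and it sends differences to quotients.

\begin{prop}\label{prop K1}
If $\widetilde{K(1)}_*B\neq0$, then $B$ generates height $n$ for all $n\geq1$.
\end{prop}

\begin{proof}
By the theorems of Mahowald and Miller, the $T(1)$-local category is the $K(1)$-local category, which has no proper non-zero localizing subcategories \cite[Theorem 7.5]{HSt}. So $B$ generates height $1$. Proposition~\ref{prop criterion} then gives $J\cov c>B$ for some $c$.

Let $n$ be arbitrary and let $R$ be as above, so that $\widetilde R^*(J\cov c)=0$. The group $[BC,P_cJ]$ is annihilated by some power $p^s$. Hence $p^s\iota$ lifts to $J\cov c$, and $e(p^s\omega)=1$ in $R^0(BC)$.

The class $e(p^s\omega)$ comes from the Burnside ring $A(C)[1/q]$. Its number of fixed points is $1$ for the trivial subgroup and $q^{-2p^s}$ for $C$. Thus
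\[
e(p^s\omega)-1=\alpha\,(p-[C]),\qquad \alpha=(q^{-2p^s}-1)/p\in\Z[1/q],\quad\alpha\neq0 .
\]
The class $[C]$ of the free orbit is the transfer $\Sigma^\infty BC_+\to\mathbb S$, which has a section after $T(n)$-localization \cite{Ku04,CM}. Composing with this section we get $\alpha(px-1)=0$ in $\pi_0R$ for some $x$. Since $R$ is $p$-complete, $px-1$ is a unit.

So a non-zero integer vanishes in $\pi_0R$. An $E_\infty$-ring with this property is $K(n)$-acyclic, by the theorem of Mathew, Naumann and Noel \cite{MNN}.
\end{proof}

\section{Acyclicity at finite height and cellularity of chromatic sections}

We can now prove the main theorem.

\begin{thm}\label{thm main}
Let $B$ be a connected $p$-local space and $W$ a nilpotent $p$-local space of finite height. Then $W>B$ provided that:
\begin{itemize}
\item[(a)] $\Z W>B$;
\item[(b)] $\Phi_nW$ is stably $B$-acyclic for all $n\geq1$.
\end{itemize}
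These conditions are also necessary if $B$ is a suspension or $W$ is an $H$-space.
\end{thm}

\begin{proof}
Assume (a) and (b). By Theorem~\ref{thm cdfs}, $K(\pi_iW,i)>B$ for all $i\geq1$. Hence $P_cW>B$ for all $c$, and the higher homotopy groups of $W$ are torsion if $B$ is $\Q$-acyclic. By Proposition~\ref{prop criterion}, $W\cov c>B$ for some $c$. The fibration sequence $W\cov c\to W\to P_cW$ gives $W>B$.

Conversely, let $W>B$. Then (a) holds because $\Z W\gg W$. Under either of the additional assumptions, (b) follows from Corollary~\ref{cor tame} and Lemma~\ref{lem phi}.
\end{proof}

To obtain a cellular inequality for chromatic sections we need a relative form of Theorem~\ref{thm cdfs}. It is implicit in the proof given in \cite{CDFS}.

\begin{lemma}\label{lem cofiber}
If $X$ is nilpotent, then the cofiber of $X\to P_jX$ is $\Sigma X$-acyclic.
\end{lemma}

\begin{proof}
We use the co-augmented functors $z_k$ of the modified Bousfield--Kan tower and the following results of \cite{CDFS}. The cofiber of $X\to z_kX$ is $\Sigma X$-acyclic, and $z_kX\gg X$ (Proposition 5.5). We have $(z_kX)\cov j>z_kX$ (Proposition 6.2). For some $k$ the map $P_jX\to z_kP_jX$ has a retraction (Propositions 5.2 and 5.4).

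By the first two facts and Proposition~\ref{prop basic}.(3) and (4), the composite $g\colon X\to z_kX\to P_jz_kX$ has a $\Sigma X$-acyclic cofiber. The map $g$ factors through $P_jX$. The composite $z_kX\to z_kP_jX\to P_jX$ factors through $P_jz_kX$. Up to homotopy this exhibits $P_jX$ as a retract of $P_jz_kX$ under $X$. So the cofiber of $X\to P_jX$ is a retract of $\Cof(g)$.
\end{proof}

\begin{thm}\label{thm sections}
Let $X$ be a nilpotent $p$-local space with $\widetilde H_c(X;\F_p)\neq0$ and $A$ a $(c-1)$-connected finite $p$-torsion suspension. If $X$ is a suspension, or an $H$-space, or if $\widetilde{K(1)}_*X\neq0$, then $P_AX\gg X$.
\end{thm}

\begin{proof}
In each case every $\Phi_nX$ is stably $X$-acyclic, by Corollary~\ref{cor tame} and Lemma~\ref{lem phi}, or by Proposition~\ref{prop K1}. This is the only use we make of the three alternatives.

Let $W=P_AX$, let $F=\overline P_AX$, and let $t$ be the type of $A$. The space $F$ is $p$-torsion, simply connected and $(c-1)$-connected. By Corollary~\ref{cor tame} and Lemma~\ref{lem phi}, $\Phi_nF$ is stably $A$-acyclic. For $n<t$ the complex $A$ is $T(n)$-acyclic, so $\Phi_nF\simeq*$ and $\Phi_nW\simeq\Phi_nX$. For $n\geq t$ we have $\Phi_nW\simeq*$. Proposition~\ref{prop criterion} therefore gives $W\cov j>\Sigma X$ for some $j\geq2$.

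By Proposition~\ref{prop basic}.(4) it suffices to show that $\Cof(X\to W)>\Sigma X$. The map $W\to P_jW$ is a $P_{\Sigma X}$-equivalence, and hence so is its cobase change $\Cof(X\to W)\to\Cof(X\to P_jW)$. So it is enough to show that both maps in
\[
X\longrightarrow P_jX\longrightarrow P_jW
\]
have $\Sigma X$-acyclic cofibers.

For the first map this is Lemma~\ref{lem cofiber}. The fiber of the second is a Postnikov stage whose homotopy groups are quotients of those of $F$. It is $X$-acyclic by Lemma~\ref{lem em}.(1), so the cofiber is $\Sigma X$-acyclic by Proposition~\ref{prop basic}.(3).
\end{proof}

The connectivity assumption can always be met by suspending $A$, unless $X$ is rational, in which case $P_AX\simeq X$.

\section{A cellular cover of infinite height}\label{sec counter}

In this section we show that nilpotence alone is not enough in Theorem~\ref{thm sections}.

\begin{thm}\label{thm counter}
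There is a simply connected $p$-torsion space $W$ of height one with a simply connected $p$-torsion cellular cover $X$ of infinite height. The reduced stable cohomotopy of $X$ is zero, while that of $P_AX$ is non-zero for every $2$-connected finite $p$-torsion complex $A$ of type at least $2$. In particular $P_AX$ is not $X$-acyclic.
\end{thm}

We keep the notation $C,q,\tau,\omega,J,\iota,e$ of Section~\ref{sec generate}. Let $G=BC$, a topological abelian group with $BG=K(\Z/p,2)$. Tensoring with lines makes $G$ act on the spectrum $K(\F_q)$, and hence on the pointed space $J$. For $r\geq2$ let $G_r$ be the kernel of the sum map $G^r\to G$, and form the Borel construction
\[
W_r=(J^r)_{hG_r}.
\]
It fibers over $K(\Z/p,2)^{r-1}$ with fiber $J^r$. Let $W$ be the weak product of all the $W_r$. It is simply connected and $p$-torsion, and it is $A$-null for every $A$ as in the theorem. As it is not a Postnikov stage, its height is one.

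Let $\mathcal A$ be the class of simply connected $p$-torsion spaces with zero reduced stable cohomotopy. For $p$-torsion spaces it makes no difference whether we use $\mathbb S$ or $\Sp$. For the rest of this section, $B$ is the wedge of one space of each countable homotopy type in $\mathcal A$.

The $B$-acyclic spaces are exactly the members of $\mathcal A$. One inclusion is Proposition~\ref{prop basic}.(1). For the other, note that a space is $\Sp^*$-acyclic if and only if it is acyclic for the Brown--Comenetz dual of the $p$-local sphere. This homology theory has countable coefficients. So every member of $\mathcal A$ is a filtered union of countable subcomplexes which belong to $\mathcal A$.

Put $U=P_BW$ and $U_r=P_BW_r$, so that $U_r$ is a retract of $U$. Let $u\colon J^r\to W_r\to U_r$ be the composite. We will show that $U$ has infinite height.

Let $H$ be an elementary abelian $p$-group and $\widehat H=\operatorname{Hom}(H,C)$. Given a list $\lambda_1,\dots,\lambda_r\in\widehat H$ of non-trivial characters, put $a_i=\iota\circ B\lambda_i\colon BH\to J$. Define two maps $BH\to J^r$ by
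\[
a=(a_1,a_2,\dots,a_r),\qquad a'=(B\lambda_1\cdot a_1,a_2,\dots,a_r),
\]
where the dot is the action of $G$ on $J$. Homotopies between such maps are unpointed.

\begin{lemma}\label{lem differ}
The space $K(\Z/p,2)$ belongs to $\mathcal A$, and the maps $ua$ and $ua'$ are not homotopic.
\end{lemma}

\begin{proof}
Let $D=F(G_+,\Sp)$ and $\Lambda=\Sp\wedge G_+$, with $G$ acting by translation. The constant functions and the class $[C]\in\pi_0D$ determine a $G$-map $\Sp\vee\Lambda\to D$. The Segal conjecture for $C$ says that it is an equivalence, see \cite{AGM}. Taking homotopy fixed points of the split inclusion $\Sp\to D$, we see that restriction to the base point $F(BG_+,\Sp)\to\Sp$ is split injective. This proves the first statement, which is due to Lee \cite{Lee}.

The map $e$ has an equivariant adjoint $J\to\Omega^\infty D$. Let $\theta\colon J\to\Omega^\infty\Lambda$ be its projection to the summand $\Lambda$. Using the multiplication of the group ring $\Lambda$, define
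\[
\Theta\colon J^r\to\Omega^\infty\Lambda,\qquad\Theta(x_1,\dots,x_r)=\theta(x_1)\cdots\theta(x_r).
\]
This map is equivariant along the sum map $G^r\to G$, so it factors through $W_r$. Since $\Lambda$ is a retract of $D$, the space $\Omega^\infty\Lambda$ is $B$-null. Hence $\Theta$ factors through $u$, and it suffices to show that $\Theta a\neq\Theta a'$ in $\Lambda^0(BH)$.

By the Segal conjecture for $H\times C$ \cite{AGM}, $D^0(BH)=A(H\times C)\otimes\Z_p$. The summand $\Sp^0(BH)$ is spanned by the sets on which $C$ acts trivially. The summand $\Lambda^0(BH)$ is spanned by the sets on which $C$ acts freely, and its product is $S\times_CS'$. For such a set $S$ put
\[
\chi(S)=\frac1p\sum_{\varphi\in\widehat H}\#\{s\in S\mid hs=\varphi(h)s\text{ for all }h\in H\}\cdot\varphi .
\]
This counts the $H$-invariant $C$-orbits of $S$ according to their characters. It therefore defines a ring homomorphism $\chi\colon\Lambda^0(BH)\to\Z_p[\widehat H]$.

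The adjoint of $e$ sends $a_i$ to $e(\lambda_i^*\omega\otimes\tau)\in A(H\times C)\otimes\Z_p$. In a representation of the form $V\otimes\tau$ only the zero vector is fixed by $C$, so the component of this element in $\Sp^0(BH)$ is $1$. Hence $\theta a_i=e(\lambda_i^*\omega\otimes\tau)-1$. If $m_i(\varphi)$ is the multiplicity of $\varphi$ in $\lambda_i^*\omega=\lambda_i+\lambda_i^{-1}-2$, then
\[
p\,\chi(\theta a_i)=\sum_\varphi\bigl(q^{m_i(\varphi)}-1\bigr)\varphi\ \in\ q^{-2}+\Z[\widehat H].
\]
Any ring homomorphism $\Q[\widehat H]\to\mathbb C$ sends this element to the sum of $q^{-2}$ and an algebraic integer, which is non-zero. So each $\chi(\theta a_i)$ is a unit of $\Q[\widehat H]$, and so is their product $\chi(\Theta a)$. By equivariance $\chi(\Theta a')$ is obtained from $\chi(\Theta a)$ by multiplying with a non-trivial element of $\widehat H$. Hence the two are different.
\end{proof}

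Let $Z$ be the join of $r$ copies of the set $C$, with $H$ acting on the $i$-th copy through $\lambda_i$.

\begin{lemma}\label{lem agree}
The maps $ua$ and $ua'$ become homotopic after composition with $Z_{hH}\to BH$.
\end{lemma}

\begin{proof}
For a pointed space $Y$, let $T(Y)\to Y^r$ be the fat wedge, that is, the unpointed homotopy colimit of the subproducts $Y^S$ over all proper subsets $S\subset\{1,\dots,r\}$.

For such an $S$, the projections from $G_r$ and from $G^r$ to $G^S$ are split surjective. Their kernels are products of copies of $G$ which act trivially on $J^S$. So both $(J^S)_{hG_r}$ and $(J^S)_{hG^r}$ fiber over $(J^S)_{hG^S}$, with a product of copies of $K(\Z/p,2)$ as fiber. These fibers are $B$-acyclic by Lemma~\ref{lem differ}. Passing to the homotopy colimit, we find that
\[
T(J)_{hG_r}\longrightarrow T(J)_{hG^r}
\]
is a $P_B$-equivalence. Hence the restriction of $u$ to $T(J)$ factors through $T(J)_{hG^r}$. In particular the action map and the projection $G^r\times T(J)\to T(J)$ become homotopic in $U_r$.

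It remains to see that the restriction of $a$ to $Z_{hH}$ factors through $T(J)$. The join $Z$ is the homotopy colimit of the $C^r$-sets $C^r/C^S$ over the proper subsets $S$, and $(C^r/C^S)_{hC^r}\simeq(BC)^S$. So $Z_{hC^r}\simeq T(BC)$ over $(BC)^r$. The required factorization is $Z_{hH}\to Z_{hC^r}\simeq T(BC)\to T(J)$, where the last map is induced by $\iota$.
\end{proof}

The last ingredient is a converse to Smith theory. Its stable input comes from \cite{BHN}. The point is to desuspend without suspending the fixed points. Let $\rho$ denote the reduced real regular representation of $H$.

\begin{lemma}\label{lem smith}
Let $N\geq1$ and $H=C^{N+1}$. There is a finite pointed $H$-complex $F$ such that $\widetilde{K(N)}_*F=0$ and $F^H$ is not connected.
\end{lemma}

\begin{proof}
We work with compact $p$-local genuine $H$-spectra and write $\Phi^H$ for geometric fixed points. Recall that
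\[
[\Phi^HM,\Phi^HM']=\operatorname{colim}_j[M,S^{j\rho}\wedge M']^H .
\]
Thus the spectra $\Phi^HM$, where the underlying spectrum of $M$ is $K(N)$-acyclic, form a triangulated subcategory $\mathcal T$ of the finite $p$-local spectra. By \cite[Section 2]{BHN} there is an $M$ whose underlying spectrum has type $N+1$ and for which $\Phi^HM$ has type $0$. By the thick subcategory theorem, $S^0$ is a summand of an object of $\mathcal T$. The cofiber of the complementary idempotent is $S^0\vee S^1$, so $S^0\vee S^1\in\mathcal T$.

Using the displayed formula again, we obtain a map $f\colon S^0\vee S^1\to M$ such that $\Phi^Hf$ is an equivalence and $M$ has $K(N)$-acyclic underlying spectrum. Its cofiber $L$ lies in the thick subcategory generated by the orbits $H/K_+$ with $K\neq H$. By the same argument with idempotents, $L\vee\Sigma L$ lies in the triangulated subcategory they generate.

Replace $f$ by $f\vee\Sigma f$. Now $M$ is obtained from the suspension spectrum of $F_0=S^0\vee S^1\vee S^1\vee S^2$, with trivial action, by successively attaching finitely many cells along maps from $H/K_+\wedge S^i$, where $K\ne H$ and $i\in\Z$. Let $M_l$ be the result of attaching the first $l$ cells. We claim that for some $j$ the spectrum $S^{j\rho}\wedge M_l$ is the $p$-local suspension spectrum of a finite $H$-complex $F_l$ with $F_l^H=F_0$.

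Suppose this holds for $l$. Since $\rho^H=0$, it continues to hold when $j$ is increased. The next attaching map is a $p$-local stable $K$-map $S^{i+j\rho}\to F_l$, and after multiplication by an integer prime to $p$ it is integral. Since $K\neq H$, the restriction of $\rho$ to $K$ contains the regular representation of $K$. So after increasing $j$ the map is represented by a map of $K$-spaces. Let $F_{l+1}$ be the mapping cone of the induced map $H_+\wedge_KS^{i+j\rho}\to F_l$. This does not change the $H$-fixed points, and the claim follows. We take $F$ to be the last of the complexes $F_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm counter}]
Suppose that $U$ has height $\le N$, with $N\geq1$, and let $H$ and $F$ be as in Lemma~\ref{lem smith}. Replacing $F$ by $S^{j\rho}\wedge F$ suspends the underlying space and does not change the fixed points. Since $U$ is simply connected and $p$-local, we may therefore assume that $\map_*(F,U)\simeq*$. The same then holds for every retract $U_r$ of $U$.

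Let $m>\dim F$ and choose a list $\lambda_1,\dots,\lambda_r$ in which every non-trivial character of $H$ occurs $m$ times. Let $SZ$ be the unreduced suspension of $Z$. A proper subgroup $K\subset H$ lies in the kernel of at least $m$ characters of the list, so $(SZ)^K$ is $(m-1)$-connected. Choose a map from $F^H$ onto the two poles of $SZ$. By equivariant obstruction theory it extends to an $H$-map $F\to SZ$.

The space $(SZ)_{hH}$ is the homotopy push-out of $BH\leftarrow Z_{hH}\to BH$. By Lemma~\ref{lem agree} it maps to $U_r$ in such a way that the two poles give $ua$ and $ua'$. We obtain a map $F_{hH}\to U_r$ whose restrictions to two fixed points are $ua$ and $ua'$. But
\[
\map(F_{hH},U_r)\simeq\map(F,U_r)^{hH}\simeq U_r^{hH}=\map(BH,U_r),
\]
so this map factors through $BH$. Hence $ua\simeq ua'$, which contradicts Lemma~\ref{lem differ}. Therefore $U$ has infinite height.

Let $X$ be the fiber of $W\to U$. It belongs to $\mathcal A$ and has infinite height. Since $\map_*(X,U)\simeq*$, we have $X\simeq\cell_XW$.

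Finally let $A$ be as in the statement and suppose that $P_AX$ has no reduced stable cohomotopy. Then $P_AX\in\mathcal A$. As $W$ is $A$-null, the map $X\to W$ extends over $P_AX$. As $\map_*(P_AX,U)\simeq*$, the extension lifts to a map $P_AX\to X$. This lift is a retraction, because $\map_*(X,X)\to\map_*(X,W)$ is a weak equivalence. So $X$ is $A$-null, which is impossible since its height is infinite.
\end{proof}

\section{Applications}

We start with the spaces $B$ for which only ordinary homology matters. Theorem~\ref{thm main} and Proposition~\ref{prop K1} give the following.

\begin{cor}\label{cor K1}
Let $\widetilde{K(1)}_*B\neq0$ and let $W$ be a nilpotent $p$-local space of finite height. Then $W>B$ if and only if $\Z W>B$. \hfill\qed
\end{cor}

\begin{example}\label{ex bzp}
Every nilpotent $p$-torsion space of finite height is $B\Z/p$-acyclic, by Lemma~\ref{lem em}.(1). Every simply connected $p$-local space of finite height is $K(\Z_{(p)},2)$-acyclic, since all simply connected $p$-local GEMs are.
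\end{example}

The next result needs neither nilpotence nor $p$-locality.

\begin{thm}\label{thm sullivan}
Let $W$ be a connected space of finite height and $Y$ the $p$-completion of a nilpotent finite dimensional complex. Then $\map(K(\pi_1W,1),Y)\to\map(W,Y)$ is a weak equivalence. In particular $\map_*(W,Y)\simeq*$ if $W$ is simply connected.
\end{thm}

\begin{proof}
Let $\widetilde W$ be the universal cover and $T$ the fiber of $\widetilde W\to\widetilde W[1/p]$. Then $T$ is a connected nilpotent $p$-torsion space of finite height, so $T>B\Z/p$ by Example~\ref{ex bzp}. The space $Y$ is $B\Z/p$-null by Miller's theorem \cite{Mi}, and $T\to\widetilde W$ is a mod $p$ homology equivalence. Therefore $\map_*(\widetilde W,Y)\simeq\map_*(T,Y)\simeq*$. This means that $Y\to\map(\widetilde W,Y)$ is a weak equivalence. Now take homotopy fixed points for $\pi_1W$.
\end{proof}

\begin{thm}\label{thm em}
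Let $m\geq1$ and let $W$ be a simply connected $p$-torsion space of finite height. Then $W>\Sigma K(\Z/p,m)$ if and only if $W$ is $m$-connected and $\Phi_nW\simeq*$ for $1\le n<m$. In general, $P_{\Sigma K(\Z/p,m)}W$ has height $<m$ and has the same $v_n$-periodic homotopy groups as $W$ for $n<m$.
\end{thm}

\begin{proof}
Let $B=\Sigma K(\Z/p,m)$. By Lemma~\ref{lem em}.(1), $\Z W>B$ exactly when $W$ is $m$-connected. By Proposition~\ref{prop emgen}, all $T(n)$-local spectra are stably $B$-acyclic if $n\geq m$, and only the trivial one is if $n<m$. So the first statement is Theorem~\ref{thm main}. The second follows from Proposition~\ref{prop descent} and Lemma~\ref{lem phi}, because $\overline P_BW\succ B$.
\end{proof}

When the periodic spectra of $W$ are $K(n)$-local, condition (b) depends on $B$ only through one number. This is an unstable counterpart of the classification of the localizing subcategories of $E(n)$-local spectra by Hovey and Strickland \cite{HSt}. Let $t(B)$ be the least $n\geq1$ with $\widetilde{K(n)}_*B\neq0$, or $\infty$ if there is none.

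\begin{cor}
Let $B$ be a suspension. Let $W$ be a nilpotent $p$-local space of finite height such that $\Phi_nW$ is $K(n)$-local for all $n$. Then $W>B$ if and only if $\Z W>B$ and $\Phi_nW\simeq*$ for $1\le n<t(B)$.
\end{cor}

\begin{proof}
We identify condition (b) of Theorem~\ref{thm main}. If $n<t(B)$, then the cohomology theory $\Phi_nW$ vanishes on $B$, so it is stably $B$-acyclic only if it is trivial.

If $n\geq t(B)$, then $\widetilde{K(n)}_*B\neq0$, since a $K(n)$-acyclic space is $K(i)$-acyclic for $1\le i\le n$ \cite{Bo99}. Hence $K(n)$, which is a shifted summand of $K(n)\wedge B$, is stably $B$-acyclic. By the smash product theorem \cite{Ra}, the $K(n)$-local spectra form a localizing subcategory of the $T(n)$-local ones. It is generated by $K(n)$ \cite[Theorem 7.5]{HSt}. So $\Phi_nW$ is stably $B$-acyclic.
\end{proof}

A polyGEM $W$ has the same acyclic class as $\Z W$ \cite[Proposition 6.2]{CDFS}. At positive height the sphere spectrum takes the place of the integers.

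\begin{cor}
If $W$ is a connected $p$-local $H$-space of finite height, then $\overline{\mathcal C(W)}=\overline{\mathcal C(QW)}$.
\end{cor}

\begin{proof}
We always have $QW\gg W$. For the other inequality, note that $\Sigma^\infty W$ is a retract of $\Sigma^\infty QW$. So $\Z W$ is a retract of $\Z QW$, and $\Z W>QW$. Each $\Phi_nW$ is stably $W$-acyclic by Corollary~\ref{cor tame} and Lemma~\ref{lem phi}, and hence stably $QW$-acyclic. Theorem~\ref{thm main} gives $W>QW$.
\end{proof}

We end with the preservation of height by cellular covers and nullifications. By Theorem~\ref{thm counter}, the assumption on $B$ or $W$ cannot be replaced by simple connectivity.

\begin{cor}
Let $W$ be a connected space of height $\le N$. If $B$ is a suspension or $W$ is an $H$-space, then $\cell_BW$ and $P_BW$ have height $\le N$.
\end{cor}

\begin{proof}
Let $F$ be $\cell_BW$ or $\overline P_BW$. Then $F>B$, and $F$ is the fiber of a map from $W$ to a $\Sigma B$-null space. If $W$ is an $H$-space, so is $F$, by Proposition~\ref{prop basic}.(6). Hence $F\succ B$ by Corollary~\ref{cor tame}, and Proposition~\ref{prop descent}.(1) applies.
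\end{proof}

\end{document}
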